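# The Alphabets over Which a Network Is Solvable: A Complete Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a network is the set of alphabet sizes over which it has a solution, linear or not. We prove that a set of integers greater than one is the spectrum of a network if and only if it is closed under multiplication and belongs to the complexity class NE. Equivalently, network spectra are the multiplicatively closed spectra of first-order sentences. We also determine all pairs consisting of a network's spectrum and the class of finite rings over which it is scalar linearly solvable. The only relation between the two is that a linear solution over a ring gives a solution over each of the ring's finite modules. Every admissible pair is realized by an index coding network.

As consequences, (i) every network solvable over size $m$ is solvable over size $n$ if and only if $n$ is a power of $m$, and (ii) there is a fixed network for which deciding solvability, given the alphabet size, is NEXP-complete.

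## 1 Introduction

The solvability of a network can depend delicately on its alphabet. Some networks are solvable over every size except $2$ and $6$, some only over powers of two, and some only over odd sizes. For scalar linear codes over fields, this dependence is explained by systems of polynomial equations. Connelly and Zeger [3, 4] extended the study to rings. They say that one ring dominates another if it solves, with scalar linear codes, every network that the other does, and they found the commutative rings that are maximal among those of a given size.

Linear codes do not solve every solvable network, so the underlying questions remain for general codes. Which sets of alphabet sizes can a network be solvable over? When does solvability over some sizes guarantee solvability over another? What does the linear solvability of a network, known over every finite ring, say about its non-linear solvability? We answer these questions completely.

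Let NE denote the class of sets of positive integers in which membership of $q$ can be verified non-deterministically in time polynomial in $q$, that is, in time $2^{O(n)}$ for $n$-bit inputs. The two main results are:

1. A set $S\subseteq\{2,3,\dots\}$ is the set of alphabet sizes over which some network is solvable if and only if $S$ is closed under multiplication and lies in NE.
2. The rings over which the network is scalar linearly solvable can be prescribed at the same time. They can be the rings in which any given finite set of non-commutative integer polynomials has a root, provided only that $S$ contains the sizes of the non-zero finite modules over those rings.

### 1.1 Network model

We use the model of [3]. A *network* is a finite directed acyclic multigraph in which sources generate messages and receivers demand some of them. Messages take arbitrary values in a finite *alphabet* of size at least $2$. In a *code*, each edge carries one alphabet symbol, computed from the inputs of its tail, and each receiver computes an estimate of each demand. The code is a *solution* if the estimates are always correct.

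A ring used as an alphabet is finite, has an identity $1\ne0$, and need not be commutative. Modules are unital left modules, and ring homomorphisms preserve $1$. A function over a ring $K$ is *linear* if it has the form $\kappa_1x_1+\dots+\kappa_nx_n$ with $\kappa_i\in K$. A code is *scalar linear* if all its edge and decoding functions are linear. For a network $\mathcal N$, put

$$\mathrm{Spec}(\mathcal N)=\{q\ge2:\mathcal N\text{ is solvable over an alphabet of size }q\},$$

$$\mathrm{Lin}(\mathcal N)=\{K:\mathcal N\text{ is scalar linearly solvable over the ring }K\}.$$

Vector linear solvability over a field is equivalent to scalar linear solvability over a matrix ring [4], so $\mathrm{Lin}(\mathcal N)$ records it too.

In an *index coding network*, each message has its own source. One encoder receives all the messages and sends a fixed number of symbols to a relay. Each receiver has that many edges from the relay, and also receives some messages directly.

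### 1.2 Related work

Li, Yeung, and Cai [16] showed that a solvable multicast network is scalar linearly solvable over all sufficiently large fields. Koetter and Médard [12] reduced scalar linear solvability over fields to polynomial equations. Dougherty, Freiling, and Zeger [8] proved the converse, that every finite system of integer polynomials arises from a network. Taken alone, our description of $\mathrm{Lin}(\mathcal N)$ is the non-commutative form of these two results.

For unrestricted codes, spectra have been computed for particular networks. The examples in the opening paragraph are from [5, 7]. Rasala Lehman and Lehman [19] constructed networks solvable only over perfect $k$th powers. The insufficiency of linear codes was proved in [6]. For each $m\ge2$, Connelly and Zeger [2] constructed a network whose smallest alphabet has size $m$, and which has no linear solution when $m$ is composite. We know of no earlier characterization of the possible spectra.

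C. T. Li [15] proved that it is undecidable whether the spectrum of a network is empty; see also Kühne and Yashfe [13]. These proofs encode word problems, and do not allow the alphabet sizes to be prescribed. Li [14] had earlier proved undecidability in a different model, where the sizes of some messages and edges are fixed in advance.

The closest analogue of our first result is in universal algebra. McKenzie [18] proved that the multiplicative closure of a first-order spectrum is the spectrum of an identity. An identity may use the same function symbol many times, as may a system in Riis's term coding [20]. In a network, the functions on different edges are chosen separately, so any agreement between them must be forced by the demands.

We use three known devices. Lemma 3.3 follows the reduction to index coding of Effros, El Rouayheb, and Langberg [10]. Lemma 4.1 is a version of the classical construction of a group from quasigroups, used in [7, 15, 17]. Lemma 4.2 encodes equations between endomorphisms, as in [8, 15], with parameters added.

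### 1.3 Our contributions

Section 2 records four necessary conditions on $\mathrm{Spec}(\mathcal N)$ and $\mathrm{Lin}(\mathcal N)$. The rest of the paper shows that they are sufficient.

The main difficulty is to force a code to be non-linear in a controlled way. If the encoders and decoders are polynomials that satisfy the decoding identities formally, then differentiation gives a linear solution. We avoid this by using the identity $x^p=x$ of the ring $\mathrm{GF}(p)^\ell$, which does not survive differentiation. However, such a ring has size $p^\ell$, whereas the given alphabet may have any size.

Section 3 removes this obstacle. We show (in Lemma 3.4) that a network can contain an exact copy of a coding problem over a second alphabet, whose size need not divide any power of the first.

Section 4 forces the second alphabet to be a product of prime fields (in Lemma 4.3). Its idempotents provide bit vectors on which Boolean equations can be imposed.

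Section 5 divides the bit positions into blocks and compares integers within each block. Blocks are unavoidable, since a Cartesian product of solutions is a solution.

Section 6 makes each block carry a model of a given first-order sentence and proves the characterization (in Theorem 6.1). It then derives consequences for dominance and for computational complexity.

## 2 Restrictions on solvability

Let $\mathcal Q$ be a finite set of integer polynomials in non-commuting indeterminates. Let $\mathrm{Root}(\mathcal Q)$ denote the class of finite non-zero rings in which these polynomials have a common root.

**Lemma 2.1.** *For every network $\mathcal N$, the class $\mathcal L=\mathrm{Lin}(\mathcal N)$ and the set $S=\mathrm{Spec}(\mathcal N)$ satisfy the following.*

- *(a) $\mathcal L=\mathrm{Root}(\mathcal Q)$ for some finite $\mathcal Q$.*
- *(b) $S$ is closed under multiplication.*
- *(c) $S\in\mathrm{NE}$.*
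- *(d) $S$ contains the size of every non-zero finite module over a ring in $\mathcal L$.*

*Proof.* Assign an indeterminate to each coefficient of a scalar linear code. In each decoder output, the coefficient of each message is a polynomial in these indeterminates. The code is a solution exactly when this coefficient is $1$ for the demanded message and $0$ for the others. This proves (a). A root in $K$ gives a solution over every $K$-module, which proves (d).

Cartesian products of codes give (b). For (c), guess the tables of all edge and decoding functions and test every tuple of messages. For a fixed network, this takes time polynomial in the alphabet size. ∎

Condition (c) will be used through the following theorem of Jones and Selman.

**Lemma 2.2** ([11]). *A set of positive integers is in NE if and only if it is the set of sizes of the finite models of a first-order sentence with equality. The sentence can be computed from a non-deterministic machine for the set and its time bound.*

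## 3 Dependency systems

It is convenient to specify which quantities determine which others, without specifying a graph.

**Definition 3.1.** A *dependency system* has finitely many variables, each either *primary* or *auxiliary*. Some of the variables are designated *free*. The system also has finitely many *dependencies*, written
$$v\leftarrow u_1,\dots,u_j .$$
Suppose there are $k$ primary and $n$ auxiliary free variables. Let $A$ and $B$ be finite sets with $|A|\ge2$ and $|B|\ge1$. A *solution over $(A,B)$* assigns to each variable a function on $A^k\times B^n$ such that:

- primary variables take values in $A$, and auxiliary variables take values in $B$;
- the free variables are the coordinate projections;
- for each dependency, $v$ is a function of $(u_1,\dots,u_j)$.

A system with no auxiliary variables is a *single-alphabet* system, and for it we take $|B|=1$.

Thus $v\leftarrow\varnothing$ says that $v$ is constant. A tuple on the left of a dependency stands for one dependency per entry. Relabeling the values of a variable injectively preserves all dependencies.

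The next definition keeps track of linearity. It also applies to the richer systems of Section 4, where the addition on the primary alphabet is then required to be that of $K$.

**Definition 3.2.** Consider a solution whose primary alphabet is a ring $K$.

It is *linear* if $|B|=1$, every primary variable is a linear function of the primary free variables, and every dependency with a primary left side is realized by a linear function of the primary entries on its right side.

It is *weakly linear* if:

- (W1) every primary variable that is a function of the primary free variables alone is a linear function of them;
- (W2) for any variables $u$ and $v$, the number of values taken by $v$ is the same on all non-empty level sets of $u$.

A system $D'$ *simulates* a system $D$ if:

- (S1) whenever $D'$ has a solution, $D$ has one whose primary alphabet has the same size;
- (S2) whenever $D'$ has a weakly linear solution over $K$, so does $D$;
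- (S3) whenever $D$ has a linear solution over $K$, so does $D'$.

Simulation is transitive. Condition (W2) holds whenever the variables are homomorphisms on an Abelian group, so linear solutions are weakly linear. Also, (W2) depends only on the set of pairs of values taken by $(u,v)$. It is therefore preserved by injective relabeling, and by replacing the domain with a quotient through which the variables factor.

### 3.1 Index coding networks

**Lemma 3.3.** *For every single-alphabet system $D$, there is an index coding network that is solvable over exactly the alphabets over which $D$ has a solution. It is scalar linearly solvable over exactly the rings over which $D$ has a linear solution.*

*Proof.* Let $V$ be the set of variables and $Z$ the set of free variables. Add the dependencies $v\leftarrow Z$ for all $v\in V$, which changes nothing. The network has a message $y_v$ for each $v\in V$, and its encoder sends a tuple $W$ of $|V|-|Z|$ symbols. For each dependency $v\leftarrow U$, there is a receiver that is given $(y_u)_{u\in U}$ and demands $y_v$.

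Suppose $D$ has a solution over $A$. Give $A$ an Abelian group structure, using the ring addition in the linear case. Send $W_v=y_v-v(y_Z)$ for $v\notin Z$, and put $W_v=0$ for $v\in Z$. The receiver for $v\leftarrow U$ computes $u(y_Z)=y_u-W_u$ for $u\in U$, then $v(y_Z)$, and then $y_v$. This code is scalar linear if the solution is linear.

Conversely, in a solution of the network, $(W,y_Z)$ determines $y_V$. By counting, the map $y_V\mapsto(W,y_Z)$ is a bijection. Fix a value of $W$. Then $y_Z$ ranges over all of $A^Z$, each $y_v$ is a function of $y_Z$, and the decoders show that the dependencies hold. For a scalar linear code, the choice $W=0$ gives a linear solution. ∎

### 3.2 Removing the auxiliary alphabet

The next lemma builds an auxiliary alphabet out of the primary one. Several coprime sizes are candidates. Each source rules out one of them, and the code uses a size that no source has ruled out.

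**Lemma 3.4.** *Let $D$ be a dependency system with $n$ auxiliary free variables, and let $C$ be a positive integer. Then $D$ is simulated by a single-alphabet system $D'$ with the following property. If $D$ has solutions over $(A,B_1),\dots,(A,B_{n+2})$, where the sizes $|B_l|$ are pairwise coprime and at most $|A|^C$, then $D'$ has a solution over $A$.*

*Proof.* Let $t$ be the list of the $k$ primary free variables of $D$, and let $x_1,\dots,x_n$ be the auxiliary ones. Put $h=(C+1)(n+2)$. In this proof, a *tuple* is a list of $h$ primary variables.

The free variables of $D'$ are $t$ and the entries of tuples $\omega_0,\dots,\omega_n$. Keep the primary variables of $D$. Replace each auxiliary variable, including $x_1,\dots,x_n$, by a non-free tuple with the same name. Add non-free tuples $x_0,o_0,\dots,o_n$, and write $o=(o_0,\dots,o_n)$. Impose
$$o_j\leftarrow\omega_j,\qquad x_j\leftarrow o,\omega_j\qquad(0\le j\le n).\tag{1}$$
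For each variable $v$ of $D$, and each dependency $v\leftarrow U$ of $D$, respectively, impose
$$v\leftarrow o,t,x_1,\dots,x_n,\qquad\qquad v\leftarrow o,U.\tag{2}$$

Finally, consider the pairs $(v,0)$, where $v$ is an auxiliary variable of $D$, and the pairs $(x_0,j)$, where $1\le j\le n$. For each such pair $(v,j)$, let $\rho$ list all free variables of $D'$ outside $\omega_j$. Introduce new tuples $\omega'$ and $v'$, and impose
$$\omega_j\leftarrow\omega',\rho,\qquad o_j\leftarrow\omega',\qquad v'\leftarrow o,\omega',\tag{3}$$
$$v'\leftarrow o,x_j,\rho,\qquad v\leftarrow o,x_j,v'.\tag{4}$$

*Simulation.* Take a solution of $D'$ over $A$, and restrict it to a non-empty level set $\Omega$ of $o$. By (1), $\Omega$ is a product $A^k\times T_0\times\dots\times T_n$, and on $\Omega$ each $x_j$ is a function of $\omega_j$. Let $X_j$ be its range. Then $(t,x_0,\dots,x_n)$ ranges over all of $A^k\times X_0\times\dots\times X_n$.

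We claim that, for each pair $(v,j)$ above, $v$ takes at most $|X_j|$ values on $\Omega$. For fixed $\rho$, the first dependency in (3) makes $\omega_j\mapsto\omega'$ a permutation of $A^h$. By the second, the image of $T_j$ under this permutation does not depend on $\rho$. By the third, $v'$ therefore takes all of its values on $\Omega$ with $\rho$ held fixed. The first dependency in (4) now shows that $v'$ takes at most $|X_j|$ values on $\Omega$.

On $\Omega$, the variable $v$ is a function of $t$ and the $x_i$ with $i\ne j$. So it takes all of its values with $x_j$ held fixed. It is then a function of $v'$ by (4), and the claim follows.

The claim shows that all the $X_j$ have the same size, and that no auxiliary variable of $D$ has a larger range. After relabeling, (2) gives a solution of $D$ over $(A,X_0)$. This proves (S1).

In a weakly linear solution of $D'$, all variables are linear. Choose the level set $o=0$. It is a subgroup containing $A^k\times\{0\}$, and all the tuples are homomorphisms on it. Hence the resulting solution of $D$ satisfies (W1) and (W2), which proves (S2). For (S3), take $\omega'=\omega_j$ for each pair $(v,j)$, and let all other non-free tuples be zero.

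*Construction of a solution.* Put $q=|A|$, $b_l=|B_l|$, and $c_l=\prod_{i\ne l}b_i$. By the Chinese remainder theorem, there are integers $0\le a_l<b_l$, for $2\le l\le n+2$, such that
$$\sum_{l\ge2}a_lc_l\equiv q^h\pmod{c_1}.$$
The sum is at most $(n+1)q^{C(n+2)}\le q^h$. Thus $A^h$ can be partitioned into sets $U_1,\dots,U_{n+2}$, some possibly empty, with $c_i$ dividing $|U_i|$. Identify $B_l$ with $\mathbb Z_{b_l}$. For each $i\ne l$, fix a set $J_{i,l}$ and an identification $U_i=B_l\times J_{i,l}$.

Let $o_j$ be the index of the set $U_i$ containing $\omega_j$. Since $o$ has only $n+1$ entries, some index does not occur in it. Let $l=l(o)$ be the least such index. Let $x_j$ be the $B_l$-component of $\omega_j$, and evaluate the variables of $D$ using the solution over $(A,B_l)$. All auxiliary values and indices can be encoded in $A^h$. Then (1) and (2) hold.

For a pair $(v,j)$, put $v'=v+x_j$. Obtain $\omega'\in U_{o_j}$ from $\omega_j$ by replacing its $B_l$-component with $v'$. From $(\omega',\rho)$ one recovers $o$, then $v$, then $x_j$, and then $\omega_j$. This is the first dependency in (3). The other dependencies in (3) and (4) are immediate. ∎

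## 4 Forcing algebraic structure

### 4.1 Abelian groups

An *additive system* is a dependency system in which the entries of a dependency may be integer linear combinations of variables of the same type. A solution includes a choice of Abelian group structures on $A$ and $B$.

**Lemma 4.1.** *Let $D$ be an additive system with at least one free variable of each type. Then $D$ is simulated by a dependency system $D'$ with two more free variables of each type. Every solution of $D$ gives a solution of $D'$ over the same alphabets.*

*Proof.* Introduce variables for the linear combinations and their partial sums. Then $D$ consists of ordinary dependencies and equations $w=u+v$. Let $z$ list its free variables. In $D'$, keep the ordinary dependencies and impose $v\leftarrow z$ for every variable of $D$.

Do the following for each type separately. Add free variables $r,s$ and a variable $d$. For each variable $v$ of $D$ of this type, add variables $v_1,v_2,v_3$. In each of the triples
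$$(r,s,d),\qquad(v,r,v_1),\qquad(v,s,v_2),\qquad(v,d,v_3),\tag{5}$$
require any two entries to determine the third. Also impose
$$v_3\leftarrow v_1,s,\qquad v_3\leftarrow r,v_2.\tag{6}$$
Replace each equation $w=u+v$ by
$$w_3\leftarrow u_1,v_2.\tag{7}$$
A solution of $D$ extends by $d=r+s$, $v_1=v+r$, $v_2=v+s$, and $v_3=v+r+s$. This proves the last assertion and (S3).

Now take a solution of $D'$. By (5), $d=r*s$ for an operation $*$ that is bijective in each argument. Choose $r_0,s_0$, relabel $r$ as $r*s_0$, and relabel $s$ as $r_0*s$. The operation then has a two-sided identity, which we call $0$.

Fix a value $z_0$ of $z$. By (5), for each $v$ there are permutations $\alpha_z,\beta_z,\gamma_z$ with
$$v_1=\alpha_z(r),\qquad v_2=\beta_z(s),\qquad v_3=\gamma_z(d).$$
Relabel $v_1,v_2,v_3$ so that these permutations are the identity at $z_0$. Evaluating at $z_0$ shows that the functions realizing (6) and (7) all equal $*$. Hence
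$$\gamma_z(r*s)=\alpha_z(r)*s=r*\beta_z(s).$$
Put $\bar v=\gamma_z(0)$, a function of $z$. Taking $s=0$ and $r=0$ in turn gives $\alpha_z=\beta_z=\gamma_z$ and $\gamma_z(r)=\bar v*r=r*\bar v$. Consequently
$$\bar v*(r*s)=(\bar v*r)*s .$$

By (5) at $r=0$, the variables $v$ and $\bar v$ determine each other. When $v$ is free, $\bar v$ therefore takes every value. So $*$ is commutative and associative, and defines an Abelian group. By (7), $\bar w=\bar u*\bar v$ for each equation $w=u+v$. Replacing every $v$ by $\bar v$, and using the relabeled free variables as coordinates, gives a solution of $D$. This proves (S1).

For (S2), choose the primary values $r_0,s_0$ and the primary coordinates of $z_0$ to be zero. An element of a finite ring whose left multiplication is injective is a unit. By (W1), the primary variable $d$ is thus $\kappa r+\kappa's$ with $\kappa,\kappa'$ units, and after relabeling $*$ is the addition of $K$. If a primary $v$ depends only on primary free variables, so does $v_1$. Then, before $v_1$ is relabeled, $v_1=\lambda(z)+\mu r$ with $\lambda$ linear and $\mu$ a unit. So $\bar v=\mu^{-1}\lambda(z)$ is linear. The primary coordinates are only multiplied by units, so (W1) is preserved. So is (W2). ∎

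Any finite set of non-commutative integer polynomial equations can be rewritten using *elementary equations*
$$w=1,\qquad w=u+v,\qquad w=uv.$$
To do this, move negative terms to the other side and give every subterm its own letter. Zero is a letter satisfying $w=w+w$, and an equality is written $u=v+0$. The following lemma imposes such equations on endomorphisms.

**Lemma 4.2.** *In an additive system, let $z$ be a possibly empty list of free variables. Let $y,y'$ be two further free variables of the same type, with alphabet $G$. Given a finite set of elementary equations, introduce variables $f_u,g_u$ of that type for each letter $u$, with*
$$f_u\leftarrow z,y',\qquad g_u\leftarrow z,y,\qquad f_u+g_u\leftarrow z,\,y+y'.\tag{8}$$
*For the equations $w=1$, $w=u+v$, and $w=uv$, respectively, impose*
$$f_w-y'\leftarrow\varnothing,\qquad f_w-f_u-f_v\leftarrow\varnothing,\qquad f_w+g_u\leftarrow z,\,y+f_v.\tag{9}$$
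*Then in every solution there are endomorphisms $a_u(z)$ of $G$, satisfying the equations for each $z$, such that*
$$f_u=a_u(z)y'+f_u(z,0),\qquad g_u=a_u(z)y+g_u(z,0).$$
*Conversely, if endomorphisms $a_u(z)$ satisfy the equations, then $f_u=a_u(z)y'$ and $g_u=a_u(z)y$ satisfy (8) and (9).*

*Proof.* Fix $z$. By (8), $f_u(y')+g_u(y)=F(y+y')$ for some function $F$. Setting $y$ or $y'$ to zero shows that $f_u-f_u(0)$, $g_u-g_u(0)$, and $F-F(0)$ are the same function $a_u$. This function is therefore additive.

The first two dependencies in (9) give $a_w=1$ and $a_w=a_u+a_v$. For the third, compare the points $(y,y')=(0,0)$ and $(y,y')=(-a_vx,x)$, where $x\in G$. They give the same value of $y+f_v$, so $a_wx-a_ua_vx=0$. The converse follows by substitution. ∎

### 4.2 Products of prime fields

In a *Boolean system*, the primary alphabet is an Abelian group and is used as in an additive system. The auxiliary alphabet is $\{0,1\}^I$, where the finite set $I$ is part of the solution and may be empty. We identify its elements with subsets of $I$. Besides dependencies, the system may contain equations between auxiliary variables, built from the coordinatewise operations $\wedge$ and $\neg$. These must hold at every point of the domain. By introducing variables, we may also use Boolean expressions as entries of dependencies.

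**Lemma 4.3.** *Let $D$ be a Boolean system with $n\ge2$ auxiliary free variables, and let $\Pi$ be a non-empty finite set of primes. Then $D$ is simulated by an additive system $D'$ with the same primary free variables and $n+2$ auxiliary free variables. For every $p\in\Pi$, a solution of $D$ over $(A,\{0,1\}^I)$ gives a solution of $D'$ over $(A,\mathrm{GF}(p)^I)$.*

*Proof.* Put $M=\prod_{p\in\Pi}p$ and $e=\prod_{p\in\Pi}(p-1)$. Choose a polynomial $P$ with non-negative integer coefficients such that $P(X)\equiv X^p-X\pmod p$, coefficient by coefficient, for every $p\in\Pi$. Its formal derivative satisfies
$$P'(X)\equiv-1\pmod M.\tag{10}$$
Call a product $\prod_{i\in I}\mathrm{GF}(p_i)$, with $I$ finite and all $p_i\in\Pi$, a *$\Pi$-ring*. The empty product is the zero ring. The idempotents of a $\Pi$-ring form the Boolean algebra $\{0,1\}^I$, and $x\mapsto x^e$ maps the ring onto them.

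*Step 1: Polynomial equations.* Let $\xi_1,\dots,\xi_n$ be the auxiliary free variables of $D$. Require every variable of $D$ to be a function of these and the primary free variables. Now make the $\xi_i$ non-free, introduce auxiliary free variables $x_1,\dots,x_n$, and add the equations $\xi_i=x_i^e$. Add $v^2=v$ for each auxiliary variable of $D$. In the Boolean equations, replace $u\wedge v$ by $uv$ and $\neg u$ by $1-u$. Finally, add
$$M=0,\qquad P(x_1)=0,\qquad x_1v=vx_1,\tag{11}$$
where $v$ runs over the $x_i$ and the auxiliary variables of $D$.

The equations (11) hold in every $\Pi$-ring. So the solutions of this polynomial system over a $\Pi$-ring correspond to the solutions of $D$ over the ring's idempotents.

*Step 2: The additive system.* Rewrite the equations as elementary equations, treating every letter as an auxiliary variable. Let $z$ list the free variables so far. To form $D'$, keep the dependencies, require every variable so far to be a function of $z$, and replace the equations as follows.

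Add auxiliary free variables $y,y'$, and the variables and dependencies of Lemma 4.2. Add an auxiliary variable $m$ with $m\leftarrow y,y'$. For each letter $u$, impose
$$m+f_u\leftarrow y+u,\ y',\qquad\qquad m+g_u\leftarrow y,\ y'+u.\tag{12}$$
For the equations $w=1$, $w=u+v$, and $w=uv$, respectively, impose
$$w\leftarrow\varnothing,\qquad w-u-v\leftarrow\varnothing,\qquad m+f_u+g_v+w\leftarrow y+u,\ y'+v.\tag{13}$$
A solution over a $\Pi$-ring extends to $D'$ by $m=yy'$, $f_u=uy'$, and $g_u=uy$. The last expression in (13) is then $(y+u)(y'+v)$. This proves the last assertion of the lemma and, with the zero ring, (S3).

*Step 3: The product rule.* Take any solution of $D'$ over $(A,B)$. Subtract constants so that every variable vanishes at the origin. Let $a_u(z)$ be the endomorphisms from Lemma 4.2, and put $c_u=a_u(0)$. Evaluating (12) at $z=0$ identifies the functions that realize it. We obtain, for all $z,y,y'$,
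$$\begin{aligned}f_u&=m(y+u,y')-m(y,y')+c_uy',\\ g_u&=m(y,y'+u)-m(y,y')+c_uy.\end{aligned}$$

Take $u=x_1$, which ranges over $B$. Since $f_u$ does not depend on $y$, the map $y\mapsto m(y,y')-m(0,y')$ is additive. The same argument applies to the second argument of $m$. Hence
$$m(y,y')=L(y)y'+m(y,0)+m(0,y'),$$
where $L:B\to\mathrm{End}(B)$, $m(\cdot,0)$, and $m(0,\cdot)$ are additive. Substituting back gives
$$f_u=L(u)y'+m(u,0)+c_uy',\qquad g_u=L(y)u+m(0,u)+c_uy.$$
In particular,
$$a_u(z)=L(u(z))+c_u.\tag{14}$$

For an equation $w=uv$, these formulas give
$$m+f_u+g_v+w=m(y+u,y'+v)+c_u(y'+v)+c_v(y+u)+\delta(z),$$
where $\delta=w-L(u)v-c_uv-c_vu$. For every $z$ we may choose $y=-u$ and $y'=-v$. By (13), $\delta$ is then constant, and it vanishes at the origin. Thus
$$w=L(u)v+c_uv+c_vu.\tag{15}$$

*Step 4: The map $L$ is injective.* Suppose $L(b)=0$. Choose $z$ with $x_1=b$, and put $c=c_{x_1}$. By (14), $a_{x_1}(z)=c$.

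Let $u$ be the letter of a subterm $H(x_1)$ of $P(x_1)$. Then $a_u(z)=H(c)=c_u$, so $L(u(z))=0$ by (14). We claim that
$$u(z)=H'(c)\,b.$$
This holds for $x_1$. By (13), it holds for the term $1$ and is preserved by sums. It is preserved by products because the first term on the right of (15) vanishes, leaving the product rule for derivatives.

The equation $P(x_1)=0$ and (13) now give $P'(c)b=0$. The equation $M=0$ holds in $\mathrm{End}(B)$, so $P'(c)=-1$ by (10). Therefore $b=0$.

*Step 5: The ring.* By (11) and (14), $L(b)+c$ commutes with $L(b')+c_{x_2}$ for all $b,b'\in B$. Subtracting the case $b'=0$ shows that it commutes with every $L(b')$. So the endomorphisms $L(b)+c$ commute with each other.

Let $R$ be the subring of $\mathrm{End}(B)$ that they generate. Each generator is a root of $P$, and $M=0$ in $R$. Since $\mathrm{GF}(p)[X]/(X^p-X)\cong\mathrm{GF}(p)^p$, the ring $R$ is a quotient of a $\Pi$-ring, and so is a $\Pi$-ring.

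The group $B$ is a faithful $R$-module. It is therefore a direct sum of non-zero vector spaces, one over each field factor of $R$, and $|B|\ge|R|$. But $L$ maps $B$ injectively into $R$. Hence $L$ is a bijection onto $R$, and each of these vector spaces has dimension one. It follows that every endomorphism of $B$ that commutes with $R$ belongs to $R$.

Let $v$ be one of the variables in (11). For every $z$, the endomorphism $L(v(z))+c_v$ commutes with $L(x_1)+c$. So $c_v$ commutes with all the generators of $R$, and $c_v\in R$. By (14), $a_v$ is then obtained from $v$ by a bijection $B\to R$. Replace each such $v$ by $a_v$, using the $a_{x_i}$ as coordinates. The dependencies of Step 1 are preserved, and its equations hold by Lemma 4.2. This gives a solution of $D$ and proves (S1).

Primary variables were changed only by subtracting their values at the origin, and auxiliary variables were only relabeled. So (S2) holds as well. ∎

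The number of free variables in Lemma 4.3 does not depend on $\Pi$. We can therefore supply as many primes as Lemma 3.4 requires.

**Theorem 4.4.** *Let $D$ be a Boolean system with at least one primary and at least two auxiliary free variables. There is an index coding network $\mathcal N$ with the following properties.*

- *(a) If $q\in\mathrm{Spec}(\mathcal N)$, then $D$ has a solution with $|A|=q$.*
- *(b) If $D$ has a solution with $|A|=q$ and $|I|=\lceil\log_2q\rceil$, then $q\in\mathrm{Spec}(\mathcal N)$.*
- *(c) If $K\in\mathrm{Lin}(\mathcal N)$, then $D$ has a weakly linear solution over $K$.*
- *(d) If $D$ has a linear solution over $K$, then $K\in\mathrm{Lin}(\mathcal N)$.*

*Proof.* Let $n$ be the number of auxiliary free variables. Choose a set $\Pi$ of $n+6$ primes and an integer $C\ge2\log_2\max\Pi$. Lemmas 4.3 and 4.1 give a dependency system with $n+4$ auxiliary free variables. Apply Lemma 3.4 to it, and then Lemma 3.3. Parts (a), (c), and (d) follow from the transitivity of simulation.

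In (b), the dependency system has a solution with auxiliary alphabet size $p^{|I|}$ for each $p\in\Pi$. These $n+6$ sizes are pairwise coprime. They are at most $q^C$, since $|I|\le2\log_2q$. Lemmas 3.4 and 3.3 then give a solution of $\mathcal N$. ∎

## 5 Blocks of bit positions

Boolean equations treat each position of $I$ separately. We now use dependencies to connect the positions.

A *block structure* on $I$ is a partition of $I$ into non-empty linearly ordered sets. For $u\in\{0,1\}^I$ and a block $\beta$, let $u[\beta]$ be the integer whose binary digits, least significant first, are the entries of $u$ on $\beta$.

**Lemma 5.1.** *In a Boolean system, let $z$ list the free variables, at least one of which is auxiliary. Let $\Phi$ be a Boolean combination of comparisons $u\le v$ between auxiliary variables. One can add one auxiliary free variable, together with non-free auxiliary variables and constraints, so that the original variables remain functions of $z$ and the following hold.*

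- *(a) Every solution has a block structure, independent of $z$, such that the integers $u[\beta]$ satisfy $\Phi$ for every block $\beta$ and every value of $z$.*
- *(b) A solution of the original system extends to the new one if $I$ is empty, or if $I$ is a single block on which $\Phi$ always holds.*

*Proof.* Let $\xi$ be an auxiliary variable in $z$. Add a free variable $\zeta$ and a variable $s$, with $s\leftarrow\zeta$ and $\zeta\leftarrow s$. Add a variable $b$ with $b\leftarrow\varnothing$, a variable $\pi$, and a variable $c_{uv}$ for each comparison in $\Phi$. For each $w$ among $\xi$, $\pi$, and the $c_{uv}$, add a variable $w^+$. Require the original variables, and each $w$ and $w^+$, to be functions of $z$. Impose
$$s\wedge w^+\leftarrow z,\ \zeta\wedge w,\qquad\qquad s\wedge\neg w^+\leftarrow z,\ \zeta\wedge\neg w.\tag{16}$$
With $\oplus$ denoting exclusive or, also impose
$$\pi=\xi\oplus(\neg b\wedge\pi^+),\tag{17}$$
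$$c_{uv}=(\neg u\wedge v)\vee\big(\neg(u\oplus v)\wedge(b\vee c_{uv}^+)\big),\tag{18}$$
$$b\wedge\neg\Phi^+=0.\tag{19}$$
Here $\Phi^+$ is obtained from $\Phi$ by replacing each comparison $u\le v$ by $c_{uv}^+$.

Consider a solution. The map $\zeta\mapsto s$ is a permutation of $\{0,1\}^I$. Given $i\in I$, fix $z$ with $\xi=\{i\}$. Counting values in (16) gives $|\xi^+|\le1$ and $|I|-|\xi^+|\le|I|-1$. Thus $\xi^+$ has one element, which we call $\sigma(i)$. Bit $\sigma(i)$ of $s$ is a non-constant function of bit $i$ of $\zeta$. This cannot hold for one bit of $s$ and two different $i$, so $\sigma$ is a permutation of $I$.

Now fix any $z$ and any $w$ in (16). If $\sigma(i)\in w^+$, then bit $i$ of $\zeta$ is a function of $\zeta\wedge w$, so $i\in w$. In the same way, $\sigma(i)\notin w^+$ implies $i\notin w$. Hence $w^+=\sigma(w)$ everywhere.

Every cycle of $\sigma$ meets $b$. Otherwise, summing (17) over the cycle modulo $2$ would show that $\xi$ always meets the cycle in an even number of positions, which is impossible because $\xi$ is free. Cut the cycles just before each element of $b$. This gives a block structure whose first positions are the elements of $b$.

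By (18) and induction along a block $\beta$, the entry of $c_{uv}$ at the last position of $\beta$ is $1$ exactly when $u[\beta]\le v[\beta]$. The permutation $\sigma$ maps the last positions bijectively onto $b$. So (19) says precisely that $\Phi$ holds in every block. This proves (a).

For (b), the case $I=\varnothing$ is trivial. Otherwise, let $\sigma$ be the cyclic shift of the block, and let $b$ consist of its first position. Put $s=\sigma(\zeta)$ and $w^+=\sigma(w)$, and define $\pi$ and $c_{uv}$ along the block by (17) and (18). ∎

## 6 Characterizing the alphabets of a network

The following theorem is the converse of Lemma 2.1.

**Theorem 6.1.** *Let $\mathcal L$ be a class of finite non-zero rings, and let $S\subseteq\{2,3,\dots\}$. There is a network $\mathcal N$ with $\mathrm{Lin}(\mathcal N)=\mathcal L$ and $\mathrm{Spec}(\mathcal N)=S$ if and only if:*

- *(a) $\mathcal L=\mathrm{Root}(\mathcal Q)$ for some finite set $\mathcal Q$ of non-commutative integer polynomials;*
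- *(b) $S$ is closed under multiplication;*
- *(c) $S\in\mathrm{NE}$;*
- *(d) $S$ contains the size of every non-zero finite module over a ring in $\mathcal L$.*

*The network can be taken to be an index coding network. It can be computed from $\mathcal Q$ and a first-order sentence whose set of finite model sizes is $S$.*

*Proof.* Necessity is Lemma 2.1. Assume (a)–(d), and take a sentence for $S$ from Lemma 2.2. Eliminate its existential quantifiers using Skolem functions. Replace each relation symbol other than equality by the condition that a new function equals a new constant. These steps preserve the model sizes that are at least $2$. We obtain a sentence
$$\psi=\forall\alpha_1\cdots\forall\alpha_n\ \theta,$$
where $\theta$ is a Boolean combination of equalities between terms. We may assume $n\ge2$. Constants are regarded as function symbols of arity zero, and $d$ denotes a bound on the arities.

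We construct a Boolean system $D$. It will split the primary alphabet into a module and a second part whose size is a product of sizes of models of $\psi$. We begin with primary free variables $t,t'$ and auxiliary free variables $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_d$.

*The module.* Let $X_1,\dots,X_r$ be the indeterminates of $\mathcal Q$, and let $\varepsilon$ be one more. Apply Lemma 4.2, with $z$ empty, $y'=t$, and $y=t'$, to the equations
$$\varepsilon^2=\varepsilon,\qquad\varepsilon X_i=X_i\ \ (1\le i\le r),\qquad Q(X_1,\dots,X_r)\,\varepsilon=0\ \ (Q\in\mathcal Q).\tag{20}$$
We also write $\varepsilon$ and $X_i$ for the resulting endomorphisms of $A$. Thus $f_\varepsilon$ equals $\varepsilon t$ plus a constant.

*The models.* Introduce auxiliary variables $\nu$, $u$, $v_F$, and $v_\tau$ with
$$\nu\leftarrow\varnothing,\qquad u\leftarrow t,\qquad v_F\leftarrow\eta_1,\dots,\eta_k,\qquad v_\tau\leftarrow\xi_1,\dots,\xi_n.$$
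Here $F$ runs over the function symbols, $k$ is the arity of $F$, and $\tau$ runs over the $\alpha_i$ and all subterms in $\theta$. Also introduce $\chi=\xi_1\wedge\xi_2$. Let $\Phi$ be the conjunction of the following conditions:

1. $u\le\nu$, and $v_F\le\nu$ for every $F$.
2. $v_{\alpha_i}=\min(\xi_i,\nu)$ for every $i$.
3. For every subterm $\tau=F(\tau_1,\dots,\tau_k)$: if $\eta_i=v_{\tau_i}$ for all $i\le k$, then $v_\tau=v_F$.
4. The formula $\theta$, with each equality $\tau=\tau'$ replaced by $v_\tau=v_{\tau'}$.

Each of these is a Boolean combination of comparisons.

*The size.* Introduce a primary variable $w$, and impose
$$t-f_\varepsilon\leftarrow u,\qquad w\leftarrow\xi_1,\qquad f_\varepsilon\leftarrow t+w,\qquad v_{\alpha_1}\leftarrow w.\tag{21}$$
Complete $D$ by applying Lemma 5.1 to $\Phi$. Let $\mathcal N$ be the network given by Theorem 4.4. Every step of this construction is effective. We verify four inclusions.

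*$S\subseteq\mathrm{Spec}(\mathcal N)$.* Let $q\in S$. Choose a model of $\psi$ on $\{0,\dots,q-1\}$, and identify this set with $A=\mathbb Z_q$. Take $\varepsilon=X_i=0$, and let $I$ be a single block of length $\lceil\log_2q\rceil$. Put
$$\nu=q-1,\qquad u=t,\qquad v_F=F\big(\min(\eta_1,\nu),\dots,\min(\eta_k,\nu)\big).$$
Let $v_\tau$ be the value of $\tau$ when $\alpha_i=\min(\xi_i,\nu)$, and let $w=v_{\alpha_1}$. Then (20), (21), and $\Phi$ hold. Lemma 5.1(b) and Theorem 4.4(b) give $q\in\mathrm{Spec}(\mathcal N)$.

*$\mathrm{Spec}(\mathcal N)\subseteq S$.* By Theorem 4.4(a), it suffices to show that $|A|\in S$ for every solution of $D$. Take the block structure from Lemma 5.1(a). For a block $\beta$, put
$$Y_\beta=\{0,1,\dots,\nu[\beta]\}.$$

We make $Y_\beta$ a model of $\psi$. Given $b_1,\dots,b_k\in Y_\beta$, let $\eta_i$ have value $b_i$ on $\beta$ and zero on all other blocks. Define $F(b_1,\dots,b_k)$ to be $v_F[\beta]$ at these arguments. It lies in $Y_\beta$ by condition 1.

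Fix any values of the $\xi_i$. The $v_\tau$ do not depend on the $\eta_i$, so in condition 3 we may choose the $\eta_i$ as in the definition just given. Induction on terms then shows that $v_\tau[\beta]$ is the value of $\tau$ when $\alpha_i=v_{\alpha_i}[\beta]$. By condition 2, these assignments cover $Y_\beta^n$. By condition 4, $\psi$ holds. Hence $|Y_\beta|\in S\cup\{1\}$.

We next show that
$$|\ker\varepsilon|=\prod_\beta|Y_\beta|.\tag{22}$$
Since $\varepsilon$ is idempotent, $t-f_\varepsilon$ takes $|\ker\varepsilon|$ values. It is a function of $u$, which takes at most $\prod_\beta|Y_\beta|$ values. This gives one inequality.

For the other, $w$ does not depend on $t$, so we may set $t=-w$ in the third dependency of (21). This shows that $\varepsilon w$ is constant, so $w$ takes at most $|\ker\varepsilon|$ values. But $v_{\alpha_1}$ is a function of $w$, and it takes exactly $\prod_\beta|Y_\beta|$ values by condition 2. This proves (22), and therefore
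$$|A|=|\varepsilon A|\cdot\prod_\beta|Y_\beta|.$$

By (20), the $X_i$ restrict to endomorphisms of $\varepsilon A$ that form a root of $\mathcal Q$. If $\varepsilon A\ne0$, then $\mathrm{End}(\varepsilon A)\in\mathcal L$, and $|\varepsilon A|\in S$ by (d). So $|A|$ is a product of elements of $S\cup\{1\}$. Since $|A|\ge2$, condition (b) gives $|A|\in S$.

*$\mathcal L\subseteq\mathrm{Lin}(\mathcal N)$.* Let $K$ contain a root of $\mathcal Q$. Take $I=\varnothing$, $\varepsilon=1$, and $w=0$. Let the $X_i$ be the left multiplications by the entries of the root. Then $t-f_\varepsilon=0$ and $f_\varepsilon=t+w$, and the dependencies of Lemma 4.2 are realized by linear functions. This is a linear solution of $D$, so Theorem 4.4(d) applies.

*$\mathrm{Lin}(\mathcal N)\subseteq\mathcal L$.* Let $K\in\mathrm{Lin}(\mathcal N)$. By Theorem 4.4(c), $D$ has a weakly linear solution over $K$. The variable $\chi$ takes one value on the level set $\xi_1=\varnothing$, and $2^{|I|}$ values on the level set $\xi_1=I$. By (W2), $I$ is empty. Then (22) gives $\ker\varepsilon=0$, so $\varepsilon=1$. By (W1), each $X_i$ is left multiplication by an element of $K$. By (20), these elements form a root of $\mathcal Q$. ∎

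**Corollary 6.2.** *A set $S\subseteq\{2,3,\dots\}$ is the spectrum of a network if and only if it is closed under multiplication and belongs to NE. The same sets are the spectra of index coding networks and of multiple-unicast networks.*

*Proof.* Necessity is Lemma 2.1. For sufficiency, apply Theorem 6.1 with $\mathcal Q=\{1\}$, so that $\mathcal L$ is empty. Dougherty and Zeger [9] showed that for every network there is a multiple-unicast network solvable over the same alphabets. ∎

The next corollary extends the dominance question of [3] to arbitrary codes. It shows that Cartesian products and modules account for every general implication from solvability over some alphabets to solvability over another size.

**Corollary 6.3.** *Let $m_1,\dots,m_j,n\ge2$ be integers, and let $K$ be a finite non-zero ring.*

- *(a) Every network solvable over all the sizes $m_1,\dots,m_j$ is solvable over size $n$ if and only if $n$ is a product of powers of the $m_i$.*
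- *(b) Every network that is solvable over all these sizes, and is scalar linearly solvable over $K$, is solvable over size $n$ if and only if $n$ is a product of powers of the $m_i$ and of sizes of simple $K$-modules.*

*Proof.* The "if" directions follow from Lemma 2.1. For the converses, let $S$ be the set of products in question that exceed $1$. It is generated by finitely many integers, so it belongs to NE. Part (a) now follows from Corollary 6.2.

For (b), let $\mathcal Q$ have one indeterminate for each element of $K$, and let it express the addition table, the multiplication table, and the identity of $K$. Then $K\in\mathrm{Root}(\mathcal Q)$, and every ring in $\mathrm{Root}(\mathcal Q)$ receives a homomorphism from $K$. A finite module over such a ring is a $K$-module, so its size is a product of sizes of simple $K$-modules. Theorem 6.1 gives a network with spectrum $S$ that is scalar linearly solvable over $K$. ∎

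The characterization also determines the difficulty of several questions about alphabet size. The equality NE = coNE in part (b) is equivalent to a positive answer to Asser's problem, which asks whether first-order spectra are closed under complementation [1].

**Corollary 6.4.**

- *(a) There is a fixed network for which deciding solvability over size $q$, with $q$ given in binary, is NEXP-complete.*
- *(b) NE = coNE if and only if, for every network, there is another network whose spectrum contains exactly those primes that the spectrum of the first omits.*
- *(c) Deciding whether a given network is solvable over every alphabet is $\Pi^0_1$-complete. Deciding whether it is solvable over all sufficiently large alphabets is $\Sigma^0_2$-complete.*

*Proof.* (a) By padding, NE contains an NEXP-complete set $H$ of positive integers. The set
$$\{4n+2:n\in H\}\cup\{4n:n\ge1\}$$
is in NE, is NEXP-complete, and is closed under multiplication. Apply Corollary 6.2.

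(b) Any set of primes, together with all the composite numbers, is closed under multiplication. So the sets of primes that occur in spectra are exactly the sets of primes in NE. These are closed under complementation within the primes if NE = coNE. For the converse, let $p_n$ be the $n$th prime. It is computable in time polynomial in $n$, and $n$ is computable in time polynomial in $p_n$. Hence $H\in\mathrm{NE}$ if and only if $\{p_n:n\in H\}\in\mathrm{NE}$, and closure for sets of primes gives closure for all sets.

(c) The upper bounds hold because solvability over a given size is decidable. Given a machine that enumerates a set, remove $p_n$ from $\{2,3,\dots\}$ whenever the machine prints a new element at step $n$. The resulting set is closed under multiplication, and membership of $q$ is decidable in time polynomial in $q$. By Lemma 2.2 and Theorem 6.1, we can compute a network with this spectrum. It is solvable over every alphabet exactly when the enumerated set is empty, and over all large alphabets exactly when that set is finite. These properties of machines are $\Pi^0_1$-complete and $\Sigma^0_2$-complete, respectively. ∎

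**Example 6.5.** There are networks that are solvable over exactly the following alphabet sizes:

- the powers of $6$;
- the composite numbers;
- the products of primes congruent to $1$ modulo $4$;
- all sizes other than the twin primes.

The ring $K=\mathrm{GF}(8)\times\mathrm{GF}(4)$ was shown in [3] to be the smallest maximal commutative ring of prime-power size that is not a field. Its finite modules have sizes $4^a8^b$. By Theorem 6.1, there are two networks that are both scalar linearly solvable over exactly the rings receiving a homomorphism from $K$, such that the first is solvable only over the sizes $4,8,16,32,\dots$ and the second is solvable over every alphabet.
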